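\documentclass[12pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}

\title{\Large Killing ramification without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $K$ be the function field of an $n$-dimensional variety, and suppose that $K$ contains a primitive $r^{\mathrm{th}}$ root of unity. Pirutka showed, in characteristic zero, that the $r^{\mathrm{th}}$ roots of $n^2$ functions suffice to make a given class in $H^m(K,\Z/r)$ unramified. We give a short proof, based on the algebraic dependence of any $n+1$ elements of $K$. It needs no regular model of $K$ and works in every characteristic not dividing $r$.
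\end{abstract}

\paragraph{1. Introduction.} Let $K$ be a function field and let $\alpha\in H^m(K,\Z/r)$. A common first step towards splitting $\alpha$ is to make it unramified by extracting the $r^{\mathrm{th}}$ roots of a few functions. This is how Saltman \cite{S} bounded the index of Brauer classes over function fields of $p$-adic curves. For a variety of dimension $n$ in characteristic zero, Pirutka \cite{P} showed that $n^2$ functions are always enough.

Her argument has four steps. By Hironaka's theorem, $\alpha$ ramifies along a simple normal crossing divisor on a smooth model. An algorithm of further blow-ups colors the components of this divisor in $n$ colors, so that components of the same color are disjoint. A semilocal argument provides $n$ functions for each color. Finally, a local normal form for $\alpha$ shows that these functions work. The normal form comes from the Bloch--Ogus theorem and from Kerz's extension of the norm residue theorem to local rings. Antieau, Auel, Ingalls, Krashen and Lieblich \cite[\S2]{AAIKL} reworked this proof for Brauer classes on regular schemes. They obtain the coloring by barycentric subdivision, again starting from a normal crossing divisor.

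Our proof keeps only the semilocal argument, which goes back to \cite{S} and is reproved in lemma \ref{local}. Resolution and coloring are both replaced by lemma \ref{reduce}: to test divisibility by $r$ at all valuations, any $n+1$ Cartier divisors can be traded for $n$. The new divisors are given by an explicit formula, and nothing is required of their singularities or of their intersections. No local normal form is needed, since we write $\alpha$ once and for all as a sum of symbols over $K$. For this we quote the norm residue theorem, on which \cite{P} also relies. Remark \ref{nonorm} shows that even this input can be avoided.

Lemma \ref{reduce} combines two known ideas. The first, basic to tropical geometry (cf.\ Bergman \cite{B}), is that the valuations of algebraically dependent functions lie on finitely many rational hyperplanes. The second is to minimize over the independent subsets of a finite set of vectors, as in the greedy algorithm for matroids \cite{E}. Similar minima describe the logarithmic Jacobian ideals of toric varieties (see \cite{CG}, and \cite{DJN} for independence modulo $p$).

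\paragraph{2. Statement of the main result.} Let $k$ be a field and let $r\geq 1$ be invertible in $k$. Let $L$ be a function field over $k$ containing a primitive $r^{\mathrm{th}}$ root of unity, which we use to identify $\mu_r$ with $\Z/r$. Each discrete valuation ring $A\supset k$ with fraction field $L$ and residue field $k_A$ has a residue map
$$\partial_A:H^m(L,\Z/r)\to H^{m-1}(k_A,\Z/r).$$
The classes killed by all the $\partial_A$ form the group $H^m_{nr}(L/k,\Z/r)$. In characteristic zero, the following statement is \cite[theorem 1]{P}.

\begin{theo}\label{main}
Let $K$ be the function field of an integral variety of dimension $n$ over a field $k$. Suppose that $r$ is invertible in $k$ and that $K$ contains a primitive $r^{\mathrm{th}}$ root of unity. For every $\alpha\in H^m(K,\Z/r)$ there are $f_1,\ldots,f_{n^2}\in K^*$ such that
$$\alpha_L\in H^m_{nr}(L/k,\Z/r),\quad\text{where } L=K(f_1^{1/r},\ldots,f_{n^2}^{1/r}).$$
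\end{theo}

The proof rests on two lemmas, neither of which involves cohomology.

\paragraph{3. Local equations.} A \textit{model} is an integral projective $k$-variety with function field $K$. It need not be normal. Let $V$ be the set of valuations $v:K^*\to\Z$ that are trivial on $k$; we do not require $v$ to be surjective. For a Cartier divisor $D$ on a model $Y$, put $v(D)=v(g)$, where $g$ is a local equation of $D$ at the center of $v$ on $Y$. We call a map $V\to\Z$ of the form $v\mapsto v(D)$ an \textit{order function}. For example, $v\mapsto v(a)$ is an order function for each $a\in K^*$.

If $\varphi$ and $\varphi'$ are order functions, then so are
\begin{equation}\label{ops}
\varphi\pm\varphi',\qquad \min(\varphi,\varphi'),\qquad \max(\varphi,\varphi'),\qquad |\varphi|.
\end{equation}
Indeed, any two models are dominated by a third, and pulling back a divisor does not change its order function. So $\varphi$ and $\varphi'$ come from divisors $D$ and $D'$ on the same model, and $\varphi\pm\varphi'$ comes from $D\pm D'$. Blowing up the fractional ideal $\mathcal O(-D)+\mathcal O(-D')$ turns it into an invertible one, say $\mathcal O(-E)$, and then $v(E)=\min(v(D),v(D'))$. Finally, $\max(\varphi,\varphi')=-\min(-\varphi,-\varphi')$ and $|\varphi|=\max(\varphi,-\varphi)$.

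\begin{lem}\label{local}
For every order function $\varphi$ there are $f_1,\ldots,f_n\in K^*$ such that $\varphi(v)\in\{0,v(f_1),\ldots,v(f_n)\}$ for all $v\in V$.
\end{lem}

\begin{proof}
Let $\varphi$ come from a divisor $D$ on a model $Y$. A finite set of points of $Y$ lies in an affine open subset, and invertible modules over a semilocal ring are free. Hence some element of $K^*$ is a local equation of $D$ at all these points.

Put $f_0=1$. Once $f_0,\ldots,f_j$ are chosen, let $Z_j\subset Y$ be the closed set where none of them is a local equation of $D$, and take for $f_{j+1}$ a local equation of $D$ at all the generic points of $Z_j$. We have $\dim Z_0\leq n-1$, and $Z_{j+1}$ is nowhere dense in $Z_j$. Thus $Z_n=\emptyset$, so at the center of any $v$ one of $f_0,\ldots,f_n$ is a local equation of $D$.
\end{proof}

\paragraph{4. Reducing the number of divisors.}

\begin{lem}\label{reduce}
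Given $n+1$ order functions $\varphi_0,\ldots,\varphi_n$, there are $n$ order functions $\psi_1,\ldots,\psi_n$ such that, for all $v\in V$,
$$r\mid\psi_1(v),\ldots,\psi_n(v)\quad\Longrightarrow\quad r\mid\varphi_0(v),\ldots,\varphi_n(v).$$
\end{lem}

\begin{proof}
Write $r$ as a product of pairwise coprime prime powers $q$. If the functions $\psi_{j,q}$ work for $q$, then the functions $\psi_j=\sum_q(r/q)\psi_{j,q}$ work for $r$, because modulo $q$ the function $\psi_j$ is a unit times $\psi_{j,q}$. So we may assume that $r$ is a power of a prime $p$. Put $\Phi=(\varphi_0,\ldots,\varphi_n):V\to\Z^{n+1}$.

We first show that \textit{there is a finite set $S\subset\Z^{n+1}$ of primitive vectors such that each $\Phi(v)$ is orthogonal to some $s\in S$.} A Cartier divisor is given by finitely many local equations. So there is a finite list of tuples $g\in(K^*)^{n+1}$ such that each $\Phi(v)$ equals $(v(g_0),\ldots,v(g_n))$ for some $g$ in the list. Since $K/k$ has transcendence degree $n$, we can fix for each $g$ a nontrivial polynomial relation
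$$\sum_\lambda c_\lambda\, g_0^{\lambda_0}\cdots g_n^{\lambda_n}=0,\qquad c_\lambda\in k^*.$$
In a vanishing sum of nonzero terms, two terms have the same valuation. Hence each $\Phi(v)$ is orthogonal to $\lambda-\lambda'$ for two distinct exponents $\lambda,\lambda'$ of one of these relations. Dividing each such difference by the gcd of its entries gives $S$.

Add the standard basis of $\Z^{n+1}$ to $S$. For $0\leq j\leq n$, put
$$\psi_j=\min_B\ \max_{s\in B}\ |s\cdot\Phi|,$$
where $B$ runs through the sets of $j+1$ vectors of $S$ that are linearly independent modulo $p$. By (\ref{ops}), the $\psi_j$ are order functions.

Fix $v\in V$. List the vectors of $S$ in nondecreasing order of $|s\cdot\Phi(v)|$, and discard each one that lies, modulo $p$, in the span of its predecessors. The remaining vectors $s_0,\ldots,s_n$ form a basis modulo $p$. The predecessors of $s_j$ span a space of dimension $j$ modulo $p$, so any $j+1$ independent vectors include $s_j$ or a later vector. The minimum defining $\psi_j(v)$ is therefore attained at $B=\{s_0,\ldots,s_j\}$, and
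$$\psi_j(v)=|s_j\cdot\Phi(v)|.$$
The first vector of the list is primitive, so it is not discarded, and it is orthogonal to $\Phi(v)$ by the choice of $S$. Thus $\psi_0(v)=0$.

If $r$ divides $\psi_1(v),\ldots,\psi_n(v)$, it follows that the matrix with rows $s_0,\ldots,s_n$ sends $\Phi(v)$ to zero modulo $r$. Its determinant is prime to $p$, so $\Phi(v)\equiv0\pmod r$.
\end{proof}

\paragraph{5. Proof of theorem \ref{main}.} The norm residue theorem of Rost and Voevodsky \cite{V} says that $K^M_m(K)/r\to H^m(K,\mu_r^{\otimes m})$ is an isomorphism. So $\alpha$ is a sum of cup products of the Kummer classes $(a_i)\in H^1(K,\Z/r)$ of finitely many elements $a_1,\ldots,a_N\in K^*$. We may assume that $N\geq n$.

Start with the $N$ order functions $v\mapsto v(a_i)$. As long as there are more than $n$ functions, replace $n+1$ of them by the $n$ given by lemma \ref{reduce}. Then apply lemma \ref{local} to each of the $n$ functions that remain. We get $f_1,\ldots,f_{n^2}\in K^*$ such that, for all $v\in V$,
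\begin{equation}\label{div}
r\mid v(f_1),\ldots,v(f_{n^2})\quad\Longrightarrow\quad r\mid v(a_1),\ldots,v(a_N).
\end{equation}

Let $L=K(f_1^{1/r},\ldots,f_{n^2}^{1/r})$, and let $A\supset k$ be a discrete valuation ring of $L$, with normalized valuation $w:L^*\to\Z$. The $f_j$ are $r^{\mathrm{th}}$ powers in $L$, so (\ref{div}) applied to $v=w|_K$ shows that $r$ divides every $w(a_i)$. Each $a_i$ is thus a unit of $A$ times an $r^{\mathrm{th}}$ power in $L$. Hence $\alpha_L$ is a sum of cup products of classes of units of $A$, and $\partial_A(\alpha_L)=0$.
\qed

\begin{rem}
The $a_i$ in (\ref{div}) are arbitrary. So a single set of $n^2$ functions kills the ramification of any finite set of classes, of any degrees.
\end{rem}

\begin{rem}\label{nonorm}
The norm residue theorem served only as a quick way to the following fact.
\begin{quote}
\textit{There are $a_1,\ldots,a_N\in K^*$ with this property: if $L/K$ is finite and separable, and $w$ is a normalized discrete valuation of $L/k$ such that $r$ divides every $w(a_i)$, then $\alpha_L$ is unramified at $w$.}
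\end{quote}
For a reader who prefers to avoid that theorem, here is a proof by compactness and classical ramification theory (for which see \cite[chapter 5]{EP}).

Treating the primary components of $\alpha$ separately, we may assume that $r$ is a power of a prime $p$. Let $K^s$ be a separable closure of $K$ and let $G=\mathrm{Gal}(K^s/K)$. The valuation rings of $K^s$ that contain $k$, of any rank, form a closed subset $T$ of the compact space $\{0,1\}^{K^s}$.

Fix $R\in T$, with decomposition group $\Delta\subset G$ and inertia group $I$. The value group $\Gamma$ of $R\cap K$ has rational rank at most $n$, so we can choose $t_1,\ldots,t_d\in K^*$ whose values form a basis of $\Gamma/p\Gamma$. By ramification theory, $I$ is an extension of $\Z_p^d$ by a group of order prime to $p$, and the classes $(t_i)$ restrict to a basis of $H^1(I,\Z/r)\simeq\Gamma/r\Gamma$. Their cup products $t_J$, for $J\subset\{1,\ldots,d\}$, therefore restrict to a basis of $H^*(I,\Z/r)$. The Leray--Hirsch argument, applied to the Hochschild--Serre spectral sequence, gives $\alpha|_\Delta=\sum_J\beta_J\cup t_J$ with $\beta_J$ inflated from $\Delta/I$. By continuity of cohomology, there is an open normal subgroup $U\subset G$ such that
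\begin{equation}\label{spread}
\alpha|_{\Delta U}=\sum_J\beta_J\cup t_J,\quad\text{with $\beta_J$ inflated from }\Delta U/IU.
\end{equation}

Let $M$ be the fixed field of $U$. The decomposition and inertia groups of $R\cap M$ are $\Delta U/U$ and $IU/U$. For each $\sigma\in G/U$ outside the first group, choose $x\in R\cap M$ with $\sigma x\notin R$. For each $\sigma$ outside the second, choose $y\in R\cap M$ with $\sigma y\neq y$ and $(\sigma y-y)^{-1}\in R$. These finitely many conditions of membership or non-membership define a neighborhood of $R$ in $T$. Every ring in this neighborhood has its decomposition group inside $\Delta U$ and its inertia group inside $IU$.

Cover $T$ by finitely many such neighborhoods, and let $a_1,\ldots,a_N$ be all the corresponding $t_i$. Given $L\subset K^s$ and $w$ as in the statement, extend $w$ to $K^s$. The ring of this extension lies in one of the neighborhoods, so the corresponding identity (\ref{spread}) restricts to the henselization of $L$ at $w$. There the $\beta_J$ are inflated from the Galois group of the residue field. So are the $(t_i)$, because $r\mid w(t_i)$. Hence the residue of $\alpha_L$ at $w$ is zero.
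\end{rem}

\end{document}
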